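\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MPC}{\textsf{MPC}\xspace}
\newcommand{\LOCAL}{\textsf{LOCAL}\xspace}
\newcommand{\DILC}{\textsf{D1LC}\xspace}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tv}{\operatorname{tv}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\rep}{\operatorname{rep}}

\title{\textbf{Parallel Degree+1 List Coloring without Almost-Cliques}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coy, Czumaj, Davies-Peck and Mishra (IPDPS'24) proved that $(degree+1)$-list coloring has a deterministic $O(\log\log\log n)$-round algorithm in the \emph{Massively Parallel Computation} (MPC) model with sublinear space. Their proof derandomizes the distributed algorithm of Halld\'orsson, Kuhn, Nolin and Tonoyan (STOC'22), and so relies on its almost-clique decomposition and its long case analysis.

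We give a short proof of the same theorem, with the same round and space bounds, that needs neither. All high-degree nodes run the same two color trials. One inequality shows that the slack a node gains in the first trial pays for the neighbors that stay uncolored in the second.
\end{abstract}

\section{Introduction}

In the \emph{Massively Parallel Computation} (\MPC) model \cite{KSV10}, a graph with $n$ nodes and $m$ edges is spread over many machines, and the cost of an algorithm is its number of communication rounds. We work with \emph{sublinear local space}, so a machine holds only $O(n^\phi)$ words for a constant $\phi\in(0,1)$. Fast deterministic algorithms in this regime are often obtained by simulating and derandomizing an algorithm from the distributed \LOCAL model. The resulting proof then contains the whole analysis of that algorithm.

This is the situation for \emph{(degree+1)-list coloring} (\DILC), where a node of degree $d$ is given a palette of at least $d+1$ colors, and adjacent nodes must choose different colors from their palettes. The problem contains $(\Delta+1)$-coloring, where $\Delta$ is the maximum degree. Its extra difficulty is that neighboring palettes can differ greatly in both size and content.

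\subsection{Our contribution}

We give a new proof of the main theorem of Coy, Czumaj, Davies-Peck and Mishra \cite{CCDM24}.

\begin{theorem}[\DILC]\label{thm:main}
For every constant $\phi\in(0,1)$, \DILC on graphs with $n$ nodes and $m$ edges can be solved deterministically in $O(\log\log\log n)$ rounds of \MPC, with local space $O(n^\phi)$ and global space $O(m+n^{1+\phi})$.
\end{theorem}

The only earlier proof we know of is that of \cite{CCDM24}, and its core is the \LOCAL algorithm of Halld\'orsson, Kuhn, Nolin and Tonoyan \cite{HKNT22}. That algorithm separates sparse, uneven and dense nodes, divides the sparse nodes into several further classes, and singles out outliers and put-aside sets in the almost-cliques. Different classes obtain spare colors for different reasons, and \cite{CCDM24} imports the corresponding lemmas from \cite{HKNT22}. It also imports two \MPC algorithms, one for very high degrees \cite{CDP20} and one for low degrees \cite{CDP21}.

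We use none of these results. The decomposition and its case analysis are replaced by Lemmas~\ref{lem:degree}--\ref{lem:compare}, which are proved in full. Apart from Chernoff bounds and constant-round sorting, we rely on one outside result, the classical $O(\log\Delta)+(\log\log n)^{O(1)}$-round \LOCAL algorithm for \DILC. We apply it only to polylogarithmic degrees, where it also underlies \cite{CDP21} and hence \cite{CCDM24}.

\subsection{Technical overview}

The \emph{slack} of a node is its palette size minus its degree. High-degree nodes whose slack is proportional to their degree are easy to color, and slack is usually created by letting nodes try random colors. In \DILC this can fail even far from cliques. If the neighbors of $v$ form two cliques with almost disjoint palettes, both contained in the palette of $v$, then $v$ gains almost no slack \cite{CLP20,HKNT22}. The algorithm of \cite{HKNT22} must recognize such nodes and color them early.

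Our starting point is that $v$ does not have to be colored yet. Nearly all of its neighbors can be colored at once, after which $v$ has low degree. We therefore only aim to reduce a bound $D$ on the palette sizes to $D^{0.9}$. Nodes first try independent random colors, and then try colors handed out by nearby leaders. We define one quantity $\mu(v)$ and show that, up to constant factors and additive errors $O(D^{0.6})$,
\[
\text{remaining degree of $v$}\ \lesssim\ \mu(v)\ \lesssim\ \text{slack of $v$}
\]
in the graph of participating nodes. The first inequality comes from the rule for choosing leaders. The second comes from applying $y^2\ge 2y-1$ to the loads that the neighbors of $v$ put on its colors. Since polynomial additive errors are acceptable, crude concentration bounds suffice.

The reduction has to be repeated $\Theta(\log\log n)$ times. This is affordable in \MPC, because larger neighborhoods fit on a machine as the degrees fall. To remove randomness, we pick the best entry of a small table of random strings and defer the few nodes for which it fails. The same tool handles degrees that are too large for one machine.

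\subsection{Related work}

\subsubsection*{Parallel derandomization.}
From \cite{CDP21,CCDM24} we keep the division into degree ranges and the idea of deferring failed nodes to a later pass. Our table is obtained by Newman's sampling argument \cite{New91}, and is a form of the brute-force pseudorandom generator used in those papers; see also \cite{CDMV26} for a discussion of Newman's method in \MPC. Hashing nodes and colors into bins, with one spare bin for nodes, comes from \cite{CFGUZ19,CDP20}. Graph exponentiation is due to \cite{LW10}, and letting a simulation accelerate as the instance shrinks is familiar from \cite{ASSWZ18}.

\subsubsection*{Parallel and distributed coloring.}
The three kinds of trial that we use are known. Slack generation by a random trial is classical \cite{MR02,EPS15}, and trying many colors at once is due to Schneider and Wattenhofer \cite{SW10}. The synchronized trial, in which a leader hands out its own colors, is from \cite{HKNT22}. So is the separate treatment of heavily loaded colors, and our parameter $\sigma$ is a relative of their slackability. Friends were introduced in \cite{HSS18}, and choosing the earliest friend as a leader resembles pivoting in correlation clustering \cite{ACN08}. To our knowledge, the new ingredients are the leader and priority rule behind Lemma~\ref{lem:degree} and the inequality of Lemma~\ref{lem:compare}.

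Later distributed algorithms for degree+1 coloring \cite{HNT22,FHN24} still use almost-clique decompositions. Assadi and Yazdanyar \cite{AY25} avoid them for $(\Delta+1)$-coloring, but their \MPC algorithm needs near-linear local space.

\section{Preliminaries}

\subsection{Notation, the problem, and the model}

Throughout, $n$ is the number of nodes of the \emph{input} graph, also when we work on a smaller instance. We assume that $n$ exceeds a constant depending on $\phi$. Logarithms are to base $2$, and \emph{w.h.p.} means with probability $1-n^{-\omega(1)}$. A node $v$ has degree $d(v)$, closed neighborhood $N[v]$ (which contains $v$), palette $\Psi(v)$ of size $p(v)$, and slack $s(v)=p(v)-d(v)$.

\subsubsection*{Degree+1 list coloring.}
An \emph{instance} is a graph with palettes such that $s(v)\ge1$ for all $v$. It is \emph{$D$-bounded} if $p(v)\le D$ for all $v$. To \emph{trim} it is to discard colors until $p(v)=|N[v]|$ for all $v$. When a node is \emph{colored}, it is deleted and its color is removed from its neighbors' palettes. When a node is \emph{deferred}, it is just deleted. Neither operation increases a degree or decreases a slack, so what remains is again an instance.

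\subsubsection*{Massively Parallel Computation model.}
We use $O(n+m/n^\phi)$ machines, each with $O(n^\phi)$ words of $O(\log n)$ bits. Identifiers and colors fit in a word, and the input occupies $O(n+m)$ words. In one round, a machine computes on its data and then sends and receives $O(n^\phi)$ words. As in \cite{CDP21,CCDM24}, local computation is limited in space but not in time. Sorting and prefix sums take $O(1)$ rounds deterministically \cite{GSZ11}. Hence so do trimming, deleting nodes and updating palettes.

\subsection{Standard tools}

Let $X$ be a sum of independent random variables with values in $[0,t]$. If $\E X\le M$ and $0\le\lambda\le M$, then the Chernoff bound gives
\begin{equation}\label{eq:chernoff}
\Pr\bigl[|X-\E X|\ge\lambda\bigr]\le 2\exp\bigl(-\lambda^2/(3tM)\bigr).
\end{equation}
The bound also holds for negatively associated variables. We need one case of this \cite{DR98}: balls are thrown independently into bins, with arbitrary distributions, and the $i$th variable is a nondecreasing function of the set of balls in bin $i$.

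In a $T$-round \LOCAL algorithm, the output of a node is a function of the inputs and random bits within distance $T$ of it.

\begin{definition}
A \textbf{procedure} is a randomized \LOCAL algorithm with polynomial-time local computation which, for \emph{every} outcome of its random choices, properly colors some nodes from their palettes and defers some others. Nodes may carry $O(1)$ bits of state from one procedure to the next.
\end{definition}

\begin{proposition}[\cite{BEPS16,RG20}; see also {\cite[Theorem 6]{GHMN26}}]\label{prop:low}
\DILC on graphs with at most $n$ nodes and maximum degree at most $\Delta$ can be solved, with probability at least $1-n^{-2}$, in $O(\log\Delta)+(\log\log n)^{O(1)}$ rounds of \LOCAL.
\end{proposition}

This algorithm consists of random color trials, a deterministic network decomposition and greedy coloring, so its local computation is polynomial. We turn it into a procedure by stopping it at its time bound and deferring every node that is uncolored or in conflict with a neighbor.

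\section{Randomized Degree Reduction}\label{sec:random}

This section contains the main argument, and takes place entirely in \LOCAL. A \emph{step} is a procedure with at most $\tau$ rounds, where $\tau$ is a suitable absolute constant.

\begin{proposition}\label{prop:reduce}
Let $\log^{20}n\le D\le n$. There is a sequence of $O(\log^*n)$ steps that always turns a $D$-bounded instance into a $D^{0.9}$-bounded instance. Whatever the outcome of the earlier steps, each step w.h.p.\ defers no node.
\end{proposition}

Note that $D^{0.1}\ge\log^2n$, so an event of probability $1-e^{-\Omega(D^{0.1})}$ holds w.h.p. We begin by trimming the instance. Until Section~\ref{sec:finish}, the symbols $N[\cdot]$, $\Psi$ and $p$ refer to this trimmed instance, before any node is colored.

\subsection{The algorithm}

Write $\pi_S$ for the uniform distribution on a set $S$, and let
\[
\tv(S,S')=\tfrac12\|\pi_S-\pi_{S'}\|_1=1-\frac{|S\cap S'|}{\max\{|S|,|S'|\}}.
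\]
We measure how much two nodes differ, and how much a node differs from its neighbors, by
\[
\rho(u,w)=\tv(N[u],N[w])+\tv(\Psi(u),\Psi(w)),\qquad
\sigma(u)=\frac1{p(u)}\sum_{w\in N[u]}\rho(u,w),
\]
and we put $\mu(v)=\sum_{u\in N[v]}\sigma(u)$. The function $\rho$ is symmetric, is at most $2$, and obeys the triangle inequality.

The \emph{friends} of $u$ are $F(u)=\{w\in N[u]:\rho(u,w)\le\frac12\}$. Friendship is symmetric, and $u\in F(u)$. Order the nodes by increasing $\sigma$, breaking ties by identifier. The \emph{leader} of $u$ is its earliest friend. Algorithm~\ref{alg:reduce} uses an absolute constant $\eta>0$ that is fixed in Section~\ref{sec:finish}.

\begin{algorithm}[ht]
\caption{\textsc{ReduceDegree}$(D)$}\label{alg:reduce}
Trim the instance, compute the leaders, and let $H=\{u:p(u)>D^{0.9}\}$.

\emph{Independent trial.} Each $u\in H$, with probability $\frac14$, tries a uniformly random color of $\Psi(u)$. It takes this color unless a neighbor $w$ with $p(w)\ge p(u)$ tries it too.

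\emph{Synchronized trial.} The \emph{followers} of a node $x$ are the uncolored nodes of $H$ whose leader is $x$. Let $P_x$ be $\Psi(x)$ without the colors taken by nodes of $N[x]$. Each $x$, colored or not, offers colors to its followers by a uniformly random injection into $P_x$. A follower $u$ takes the offered color unless it lies outside $\Psi(u)$, or a neighbor took it in line 2, or it is also offered to a neighbor whose leader is \emph{later} than $x$.

Call an uncolored node of $H$ \emph{active} if more than $D^{0.9}$ colors remain in its palette. In the instance induced by the active nodes, defer each node whose slack is less than $\eta$ times its palette size.

Color or defer all remaining active nodes, using Lemma~\ref{lem:multi}.
\end{algorithm}

The injection in line 3 exists, because $|\Psi(x)|=|N[x]|$ and the followers of $x$ are uncolored nodes of $N[x]$. Line 2 clearly creates no conflict. Nor does line 3: adjacent nodes with the same offer have different leaders, and the one with the earlier leader refuses.

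\subsection{The synchronized trial leaves few neighbors}

\begin{lemma}\label{lem:degree}
W.h.p., after line 3 every node $v$ has at most $80\mu(v)+\log^2n$ uncolored neighbors in $H$.
\end{lemma}

\begin{proof}
Let $u\in H$ have leader $x$, so that $\sigma(x)\le\sigma(u)$, and put $M=\max\{p(u),p(x)\}$. Since $u$ and $x$ are friends, $|N[u]\cap N[x]|\ge M/2$, and in particular $p(x)\ge M/2$. Summing $\rho(u,x)\le\rho(u,w)+\rho(x,w)$ over $w\in N[u]\cap N[x]$ gives
\[
\tfrac12M\rho(u,x)\le p(u)\sigma(u)+p(x)\sigma(x)\le 4\sigma(u)p(x).
\]
By Markov's inequality, $|N[x]\setminus F(x)|\le2\sigma(x)p(x)$. Therefore
\begin{equation}\label{eq:refuse}
|\Psi(x)\setminus\Psi(u)|+|N[u]\setminus F(x)|\le M\rho(u,x)+|N[x]\setminus F(x)|\le10\sigma(u)p(x).
\end{equation}
The left side bounds the number of colors in $P_x$ that $u$ would refuse. Indeed, a neighbor that took a color of $P_x$ in line 2 is not in $N[x]$, and a neighbor whose leader is later than $x$ is not a friend of $x$. So every neighbor that blocks a color of $P_x$ lies in $N[u]\setminus F(x)$, and it blocks only one.

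Every leader $x$ of a node in $H$ has $p(x)\ge D^{0.9}/2$. By \eqref{eq:chernoff}, w.h.p.\ at most half of $N[x]$ tries a color in line 2, and then $|P_x|\ge p(x)/2$. Fix an outcome of line 2 in which this holds for all such $x$.

Now reveal the injections one by one, from the latest leader to the earliest. When we reach $x$, the set of colors that each follower $u$ would refuse is already determined. By \eqref{eq:refuse} its size is at most $20\sigma(u)r$, where $r=|P_x|$. The offers to any $k$ given followers are uniform over $r(r-1)\cdots(r-k+1)\ge(r/e)^k$ possibilities. Hence all $k$ refuse with probability at most the product of their values $20e\,\sigma(u)\le55\sigma(u)$. Multiplying over the leaders, any set $S\subseteq H$ stays entirely uncolored with probability at most $\prod_{u\in S}55\sigma(u)$.

Let $X$ be the number of uncolored nodes in $N[v]\cap H$. Since $2^X$ counts the entirely uncolored subsets of $N[v]\cap H$,
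\[
\E\,2^X\le\prod_{u\in N[v]}\bigl(1+55\sigma(u)\bigr)\le e^{55\mu(v)}\le2^{80\mu(v)}.
\]
Markov's inequality and a union bound over $v$ finish the proof.
\end{proof}

\subsection{The independent trial creates enough slack}

Fix $v\in H$ and write $W=N[v]$. Let $a_u=\pi_{\Psi(u)}$ for $u\in W\cap H$, and $a_u=0$ for all other nodes. Define the \emph{load} $y_c$ of a color $c$, the set $\Gamma$ of lightly loaded colors of $v$, and collision probabilities $q_u(z)$ by
\[
y_c=\sum_ua_u(c),\qquad \Gamma=\{c\in\Psi(v):y_c\le16\},\qquad q_u(z)=\sum_{c\in\Gamma}a_u(c)a_z(c).
\]
Node $v$ gains slack from neighbors that stay out of $\Gamma$, and from colors of $\Gamma$ that are repeated on non-adjacent neighbors. We measure these two sources by
\[
\out(v)=|W|-\sum_{c\in\Gamma}y_c=|W\setminus H|+\sum_{c\notin\Gamma}y_c,
\qquad
\rep(v)=\sum_{u\in W}\ \sum_{z\notin N[u]}q_u(z).
\]

\begin{lemma}\label{lem:slack}
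Let $\gamma=e^{-9}/32$. W.h.p., if $v$ is uncolored after line 2, then its slack in the instance induced by the uncolored nodes of $H$ is at least $\gamma\,(\out(v)+\rep(v))-3D^{0.6}$.
\end{lemma}

\begin{proof}
Let $A_c$ be the number of nodes of $W$ that try $c$, and let $R_c$ be the number of these that do not take it. Let $\chi_c$ be $1$ if $c\in\Psi(v)$ and $0$ otherwise. The slack in question equals
\[
1+|W\setminus H|+\sum_cZ_c,\qquad\text{where } Z_c=\max\{A_c-R_c-\chi_c,\,0\}.
\]

\emph{Expectation.} Call a neighbor $w$ of $u$ a \emph{rival} of $u$ if $p(w)\ge p(u)$. The probabilities with which the rivals of $u$ try a given color sum to at most $\frac14$. Hence $\E[A_c-R_c]\ge\frac3{16}y_c$. If $c\notin\Gamma$, then $\chi_c\le y_c/16$, and so $\E Z_c\ge y_c/8$.

Now let $c\in\Gamma$. For distinct non-adjacent $u,z\in W$, consider the event that $u$ and $z$ try $c$, while no other node of $W$ and no rival of $u$ or $z$ does. The excluded nodes try $c$ with probabilities that are each at most $\frac14$ and sum to at most $(16+2)/4$. Since $1-t\ge e^{-2t}$ on $[0,\frac14]$, the event has probability at least $e^{-9}a_u(c)a_z(c)/16$. These events are disjoint for different unordered pairs, and each implies $Z_c=1$. Thus $\sum_{c\in\Gamma}\E Z_c\ge\gamma\rep(v)$, and altogether
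\[
|W\setminus H|+\sum_c\E Z_c\ge\gamma\,(\out(v)+\rep(v)).
\]

\emph{Concentration.} Write $Z_c=Y_c-R_c$ with $Y_c=\max\{A_c-\chi_c,R_c\}$. Both $Y_c$ and $R_c$ are nondecreasing functions of the set of nodes that try $c$. Both lie in $[0,A_c]$, so $\sum_cY_c$ and $\sum_cR_c$ are at most $D$.

At most $D^2$ colors have positive load, and $\E A_c=y_c/4\le D^{0.1}/4$ by the definition of $H$. So w.h.p.\ $A_c\le D^{0.1}$ for all $c$. Capping every $Y_c$ and $R_c$ at $D^{0.1}$ therefore w.h.p.\ changes neither sum, and changes their expectations by $o(1)$. Apply the balls-and-bins case of \eqref{eq:chernoff} to each capped sum, with $t=D^{0.1}$, $M=D$ and $\lambda=D^{0.6}$. Here nodes are balls and colors are bins, with one more bin for nodes that try nothing. We get that w.h.p.\ $\sum_cZ_c\ge\sum_c\E Z_c-3D^{0.6}$.
\end{proof}

The next lemma links the two trials, and involves no randomness. The idea is that if $v$ gains little slack, then the neighborhood of a typical $u\in W$ can be read off from its palette. Adjacent nodes then have similar palettes, and hence also similar neighborhoods.

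\begin{lemma}\label{lem:compare}
$\mu(v)\le76\,(\out(v)+\rep(v))$.
\end{lemma}

\begin{proof}
View $q_u$ as a vector indexed by nodes. Let $\varepsilon_u=\|\pi_{N[u]}-q_u\|_1$ for $u\in W$, and $\varepsilon_u=0$ for $u\notin W$. Every entry of $q_u$ is at most $1/p(u)$, so for $u\in W$ we have
\[
\varepsilon_u=1-\sum_zq_u(z)+2\sum_{z\notin N[u]}q_u(z).
\]
Since $|\Gamma|\le p(v)=|W|$,
\[
\sum_{u\in W}\sum_zq_u(z)=\sum_{c\in\Gamma}y_c^2\ge\sum_{c\in\Gamma}(2y_c-1)\ge|W|-2\out(v).
\]
Hence $\sum_u\varepsilon_u\le2(\out(v)+\rep(v))$, and it remains to prove that $\mu(v)\le38\sum_u\varepsilon_u$.

By definition, $\mu(v)$ is the sum of $\rho(u,w)/p(u)$ over all pairs $(u,w)$ with $u\in W$ and $w\in N[u]$. Call such a pair \emph{upward} if $w\notin W$ or $p(w)\ge p(u)$. If a pair is not upward, then its reverse is upward and contributes at least as much. So the upward pairs contribute at least $\mu(v)/2$. Put $g(u,w)=1/p(u)-q_u(w)\ge0$. We claim that every upward pair satisfies
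\begin{equation}\label{eq:pair}
\frac{\rho(u,w)}{p(u)}\le17g(u,w)+\frac{\varepsilon_u}{p(u)}+\frac{\varepsilon_w}{p(w)}.
\end{equation}
If $p(u)q_u(w)<\frac12$, then the left side is at most $2/p(u)\le4g(u,w)$. Otherwise $u,w\in W\cap H$, so $p(w)\ge p(u)$, and
\[
\tfrac12\le p(u)q_u(w)\le\frac{|\Psi(u)\cap\Psi(w)|}{p(w)}=1-\tv(\Psi(u),\Psi(w)).
\]
This gives $p(w)\le2p(u)$ and $\tv(\Psi(u),\Psi(w))\le p(u)g(u,w)$. Moreover,
\[
\|q_u-q_w\|_1\le\sum_{c\in\Gamma}|a_u(c)-a_w(c)|\,y_c\le32\tv(\Psi(u),\Psi(w)).
\]
The triangle inequality now yields $\tv(N[u],N[w])\le\frac12(\varepsilon_u+\varepsilon_w)+16\tv(\Psi(u),\Psi(w))$, and \eqref{eq:pair} follows.

Finally, sum \eqref{eq:pair} over the upward pairs. For $u\in W$ we have $\sum_{w\in N[u]}g(u,w)\le\varepsilon_u$, and a node $z$ occurs at most $p(z)$ times in each coordinate. So $\mu(v)/2\le(17+1+1)\sum_u\varepsilon_u$.
\end{proof}

\subsection{Coloring nodes with slack}\label{sec:finish}

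From now on, $d$, $p$ and $s$ refer to the current instance. The following is the multi-trial technique of \cite{SW10}, with deferrals added.

\begin{lemma}\label{lem:multi}
Suppose that all nodes of a $D$-bounded instance have $s(v)\ge D^{0.8}$ and $d(v)\le\theta s(v)$, for a constant $\theta\ge1$. Then $O(\log^*n)$ steps color or defer all nodes. Whatever the outcome of the earlier steps, each step w.h.p.\ defers no node.
\end{lemma}

\begin{proof}
We keep the invariant $d(v)\le\theta s(v)$ while decreasing $\theta$. Let $k=\max\{1,\lfloor1/(2\theta)\rfloor\}$. In one step, each node draws $k$ independent uniform colors from its palette. If one of them was drawn by no neighbor with a smaller identifier, the node takes such a color.

We have $d(v)/p(v)\le\theta/(1+\theta)$. So whatever the nodes with smaller identifiers draw, a node fails with probability at most $f=(k\theta/(1+\theta))^k$. The number of failing neighbors of $v$ is thus stochastically dominated by a binomial variable with mean $fd(v)$. By \eqref{eq:chernoff}, it is w.h.p.\ at most
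\[
fd(v)+D^{0.6}\le\theta's(v),\qquad\text{where }\theta'=f\theta+D^{-0.2}.
\]
Defer the uncolored nodes for which this bound fails. Slack never decreases, so the invariant now holds with $\theta'$.

While $\theta>\frac14$, we have $k=1$ and $\theta-\theta'=\theta/(1+\theta)-D^{-0.2}\ge\frac16$. This lasts for $O(1)$ steps. Once $\theta\le\frac14$, we have $\theta'\le2^{-k}/4+D^{-0.2}\le\frac14$, so the next value of $k$ is at least $\min\{2^k,\lfloor D^{0.2}/4\rfloor\}$ (and at most $D^{0.2}$). After $O(\log^*n)$ steps we reach $k\ge\log^2n$. That step w.h.p.\ colors every node, and we defer any node that it leaves uncolored.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
Lines 1--4 of Algorithm~\ref{alg:reduce} form one step. Consider the instance induced by the uncolored nodes of $H$ after line 3. Line 3 does not decrease slack, so by Lemmas~\ref{lem:degree}--\ref{lem:compare}, w.h.p.\ all of its nodes satisfy
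\[
d(v)\le K\,(s(v)+D^{0.6})
\]
for an absolute constant $K$. An active node has $p(v)>D^{0.9}\ge2KD^{0.6}$, and hence $p(v)=d(v)+s(v)\le(K+1)s(v)+p(v)/2$. Passing to the active nodes can only increase slack. So with $\eta=1/(2K+2)$, line 4 w.h.p.\ defers no node.

For every outcome, the active nodes that survive line 4 induce an instance with $s(v)\ge\eta p(v)\ge D^{0.8}$. Lemma~\ref{lem:multi} therefore applies with $\theta=1/\eta$, and removes all of them. Every other remaining node has at most $D^{0.9}$ colors in its palette.
\end{proof}

\section{Derandomizing Procedures in \MPC}\label{sec:derand}

We read all random choices from one string of $n^{O(1)}$ bits, in which every node and every color owns a segment. A uniform choice among $k\le n$ options is made by reducing a $10\lceil\log n\rceil$-bit number modulo $k$. Each application below makes at most $n^3$ choices, so this changes any probability by at most $n^{-6}$.

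Let $B=\lceil n^{\phi/10}\rceil$. A \emph{test} is a Boolean circuit of fan-in two with at most $B$ gates, inputs included, whose inputs are specified positions of the string. It \emph{fails} if it outputs $1$. Let $f_t$ be the probability that test $t$ fails on a uniformly random string.

\begin{lemma}\label{lem:seed}
Suppose that each machine can generate from its own data, one at a time, some tests $t$ with integer weights $w_t\ge0$, of total weight $n^{O(1)}$. In $O(1)$ rounds, the machines can deterministically agree on an $O(B)$-word description of a string on which the failing tests have total weight at most $\sum_tw_t(f_t+1/B)$.
\end{lemma}

\begin{proof}
Identify the positions with elements of a field of characteristic two and size $n^{O(1)}$. A polynomial $h$ of degree less than $B$ describes the string whose $i$th bit is the first bit of $h(i)$. For a uniformly random $h$, any $B$ of these bits are independent and uniform, so test $t$ fails with probability exactly $f_t$.

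Draw a table of $B^4$ independent random polynomials. By \eqref{eq:chernoff}, the probability that a given test $t$ fails on more than an $f_t+1/B$ fraction of the table is at most $2e^{-B^2/3}$. There are only $2^{O(B\log n)}$ possible tests, so for some table this happens to none of them. Every machine finds the lexicographically first such table by exhaustive search, using $O(B^5)$ words.

For each entry of the table, each machine computes the weight of its failing tests. These vectors of length $B^4$ are added along a $B$-ary tree of machines, which has constant depth. The root broadcasts the best entry, which is at least as good as the average.
\end{proof}

The only procedures we simulate are those of Propositions~\ref{prop:low} and~\ref{prop:reduce} and their concatenations, so one polynomial bounds the local computation of all of them.

\begin{lemma}\label{lem:simulate}
There is a constant $\beta=\beta(\phi)>0$ with the following property. Let a $T$-round procedure run on a $D$-bounded instance with $n'$ nodes, where $D\ge2$ and $D^T\le n^\beta$. Suppose that it defers each node with probability at most $1/n$. Then an outcome with at most $2n'/B$ deferred nodes can be computed deterministically in $O(1+\log T)$ rounds of \MPC.
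\end{lemma}

\begin{proof}
Give each node a machine. A ball of radius at most $T$ has at most $D^T\le n^\beta$ nodes, and takes $O(n^{2\beta})$ words with its edges and palettes. If every node sends the ball it knows to all nodes in that ball, the known radius doubles. So all balls of radius $T$ are collected in $O(1+\log T)$ rounds, with $O(n^{3\beta})$ words per machine.

The outcome at $v$ is computable in polynomial time from its ball and the random bits used there. For small enough $\beta$, the event that $v$ is deferred is therefore a test, which the machine of $v$ can generate. Apply Lemma~\ref{lem:seed} with unit weights, and let each machine compute the outcome of its node on the chosen string. At most $n'(1/n+n^{-6}+1/B)\le2n'/B$ nodes are deferred.
\end{proof}

\section{\DILC Algorithm when palettes have size at most $n^{10\delta}$}\label{sec:mid}

Fix a constant $\delta>0$ that is sufficiently small in terms of $\phi$. In particular, let $10\delta\tau\le\beta$ and $\delta\le\phi/100$.

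\begin{lemma}\label{lem:mid}
Given an $n^{10\delta}$-bounded instance with $n'$ nodes, we can deterministically color all but at most $n'/n^\delta$ of them in $O(\log\log\log n)$ rounds of \MPC.
\end{lemma}

\begin{proof}
Let $D_i=n^{10\delta\cdot0.9^i}$. For $i=0,1,\dots$, as long as $D_i\ge\log^{20}n$, \emph{phase} $i$ runs \textsc{ReduceDegree}$(D_i)$. There are $\Theta(\log\log n)$ phases. After them the degrees are polylogarithmic, and we run the procedure of Proposition~\ref{prop:low}. For every outcome, the instance is $D_i$-bounded from the start of phase $i$, and in the end every node is colored or deferred.

Whatever happened earlier, any consecutive run of these procedures defers a node with probability at most $1/n$. If the run starts in phase $i$ and has $T\le\tau(10/9)^i$ rounds, then $D_i^T\le n^\beta$, and Lemma~\ref{lem:simulate} applies to it. Let $j=\lceil\sqrt{\log\log\log n}\,\rceil$, and note that $\log^*n=O(j)$. We simulate the phases in three groups.
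\begin{itemize}
\item The phases $i<j$ are simulated one step at a time. This takes $O(j\log^*n)=O(j^2)$ rounds.
\item The phases $j\le i<j^3$ are simulated as one run, of length $O(j^3\log^*n)\le(10/9)^j$. This takes $O(\log j)$ rounds.
\item All later phases and the final procedure are simulated as one run, of length $(\log\log n)^{O(1)}=2^{O(j^2)}\le(10/9)^{j^3}$. This takes $O(j^2)$ rounds.
\end{itemize}
The total is $O(j^2)=O(\log\log\log n)$ rounds. Lemma~\ref{lem:simulate} is used $O(j^2)$ times, so $O(j^2n'/B)\le n'/n^\delta$ nodes are deferred.
\end{proof}

\section{Deterministic \DILC Algorithm for All Degrees}\label{sec:all}

It remains to reduce large degrees, which we do by hashing nodes and colors into bins. Let $b=\lfloor n^\delta\rfloor$.

\begin{lemma}\label{lem:split}
Let $G$ be a trimmed instance, and let $U=\{v:p(v)>n^{10\delta}\}$. In $O(1)$ rounds, we can deterministically defer at most $2|U|/b$ nodes of $U$ and build an instance $G'$ on the rest of $U$ such that
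\begin{itemize}
\item every node $v$ has degree less than $p(v)/b$ in $G'$, and
\item every proper partial list coloring of $G'$ is also one of $G$.
\end{itemize}
\end{lemma}

\begin{proof}
Independently and uniformly, give each node a bin in $\{0,1,\dots,b\}$ and each color a bin in $\{1,\dots,b\}$. For $v\in U$, cut each of $N[v]$ and $\Psi(v)$ into \emph{blocks} of size $b^7$, leaving a remainder of fewer than $b^7\le p(v)/b^3$ elements. By sorting, place each block on a single machine, using $O(n+m)$ words in total. A block is \emph{unbalanced} if the number of its elements in some bin differs from its expectation by more than $b^4$. By \eqref{eq:chernoff}, this has probability at most $2(b+1)e^{-b/3}\le1/n$.

Defer $v\in U$ if it is in bin $0$, or if more than $p(v)/b^{10}$ of its blocks are unbalanced. To form $G'$ on the rest of $U$, keep only the edges inside bins, and restrict each palette to the colors in its node's bin. Nodes in different bins then have disjoint palettes, which gives the second property.

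If $v$ is not deferred, then all but at most $2p(v)/b^3$ elements of $N[v]$ lie in balanced blocks, and the same holds for $\Psi(v)$. So the bin of $v$ contains
\[
\text{at most } p(v)\Bigl(\frac1{b+1}+\frac3{b^3}\Bigr)\text{ nodes of }N[v]
\quad\text{and at least } p(v)\Bigl(\frac1b-\frac3{b^3}\Bigr)\text{ colors of }\Psi(v).
\]
For $b\ge7$ the first bound is at most the second. Hence $G'$ is an instance, and the first property holds.

We choose the bins by Lemma~\ref{lem:seed}. For small enough $\delta$, being in bin $0$ and being unbalanced are tests. For $v\in U$, give weight $n$ to the test that $v$ is in bin $0$, and weight $\lceil nb^{10}/p(v)\rceil$ to the test of each of its blocks. Each deferred node then accounts for failing weight at least $n$. Since $p(v)\le n$, the at most $2p(v)/b^7$ blocks of $v$ weigh at most $4nb^3$ in total. As $B\ge b^{10}$, the number of deferred nodes is at most
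\[
|U|\Bigl(\frac1{b+1}+\frac2B+4b^3\cdot\frac2B\Bigr)\le\frac{2|U|}b.\qedhere
\]
\end{proof}

\begin{algorithm}[ht]
\caption{\textsc{ColorMost}$(G)$}\label{alg:most}
Trim $G$, and let $U=\{v:p(v)>n^{10\delta}\}$.

If $U\neq\emptyset$, build $G'$ by Lemma~\ref{lem:split} and call \textsc{ColorMost}$(G')$.

Every node of $U$ is now colored or deferred. Delete $U$ from $G$ and update the palettes.

Apply Lemma~\ref{lem:mid} to the rest of $G$, and defer the nodes that it leaves uncolored.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:most} on an instance with $n'$ nodes. Trimmed palettes have size at most $n$, and they shrink by a factor of at least $b$ with each recursive call. So the recursion is a chain of $O(1/\delta)=O(1)$ calls. By Lemmas~\ref{lem:mid} and~\ref{lem:split}, it takes $O(\log\log\log n)$ rounds and properly colors all but $O(n'/n^\delta)$ nodes.

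Now take the subgraph of the input graph induced by the deferred nodes. Give each of them its input palette without the colors taken by its neighbors. This is again an instance, and we run Algorithm~\ref{alg:most} on it. After $\lceil1/\delta\rceil+1$ such passes, the number of uncolored nodes is $O(n^{-\delta})<1$, so the coloring is complete.

The total number of rounds is $O(\log\log\log n)$. At any time we store $O(1)$ instances of size $O(n+m)$, and we use one further machine per node. Every machine uses $O(n^\phi)$ words, so the global space is $O(m+n^{1+\phi})$.
\end{proof}

\end{document}
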